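\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Embeddings beyond the Hausdorff--Young exponent]{Embeddings of Decomposition Spaces into Sobolev Spaces beyond the Hausdorff--Young Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

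\keywords{Decomposition spaces, Sobolev spaces, Hausdorff--Young inequality, Decoupling, Porosity, Additive energy}

\begin{abstract}
For $2<q<\infty$ and $p\le q$, Voigtlaender showed that a decomposition space $\cD(\cQ,L^p,Y)$ embeds into $W^{k,q}(\R^d)$ if $Y$ embeds into a weighted $\ell^{q'}$ space. He asked whether this condition can be relaxed for general coverings $\cQ$.

We show that the obstruction is the presence of long arithmetic progressions whose terms lie in different cells. If there are none, then for all $p<q$ the exponent $q'$ can be replaced by some $r>q'$. Otherwise, $q'$ is optimal for $p=q$. No curvature, self-similarity or restriction on the range of scales is assumed.

The underlying result is a refined Hausdorff--Young inequality for arbitrary regular coverings of almost all of a convex set. It holds with some $r>q'$ \emph{if and only if} there are no long progressions. Its best exponent satisfies $r'/q\to\sigma(\cQ)$ as $q\to\infty$, where $\sigma(\cQ)$ is computed from the volumes in which the cells meet convex bodies. For coverings by axis-parallel boxes, both statements also hold for $\ell^rL^q$ decoupling, that is, for $p=q$.

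In particular, the Whitney covering of the complement of a closed null set has a nontrivial decoupling inequality exactly when the set is porous on lines.
\end{abstract}
\maketitle

\section{Introduction}

A decomposition space is built from a covering $\cQ=(Q_i)_{i\in I}$ of an open set $\cO$ in frequency space, a partition of unity $(\varphi_i)_{i\in I}$, and a sequence space $Y$. Its quasi-norm is
\[
\|f\|_{\cD(\cQ,L^p,Y)}=\big\|\big(\|\varphi_i(D)f\|_{p}\big)_{i\in I}\big\|_Y .
\]
This construction of Feichtinger and Gr\"obner \cite{FG} contains the Besov, modulation, shearlet and wavelet coorbit spaces.

Voigtlaender \cite{V} studied when such a space embeds into $W^{k,q}(\R^d)$. For $Q_i=T_iQ_i'+b_i$ and $p\le q$, the relevant weight is
\[
u_i^{(k,p,q)}=|\det T_i|^{\frac1p-\frac1q}\big(1+|b_i|^k+\|T_i\|^k\big).
\]
He settled the cases $q\le2$ and $q=\infty$. For $2<q<\infty$, he proved that $Y\hookrightarrow\ell^{q'}_{u^{(k,p,q)}}$ is sufficient, while his necessary condition has $q$ in place of $q'$. In \cite[Section 4]{V}, he asked for weaker sufficient conditions which apply to general coverings.

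The exponent $q'$ is that of the Hausdorff--Young inequality. It reflects only the bounded overlap of the cells. In this paper, we identify the geometry which allows one to do better, and we determine how much better for large $q$.

\subsection{Our results}

Throughout, $\cQ$ is a \textbf{tight regular covering} of $\cO$ by open sets, in the sense of \cite{V}, and $\cO$ is a subset of full measure of an open convex set $\Omega\subset\R^d$. All examples in \cite{V} are of this kind, with $\Omega=\R^d$.

Let $2<q<\infty$ and $0<p\le q$. For finite families with $\widehat{f_i}\in C_c^\infty(Q_i)$, consider the inequalities
\begin{align}
\Big\|\sum_i f_i\Big\|_q&\le C\,\Big\|\Big(|\det T_i|^{\frac1p-\frac1q}\|f_i\|_p\Big)_i\Big\|_{\ell^r},\label{eq:E}\\
\Big\|\sum_i f_i\Big\|_q&\le C\,\big\|\big(\|\widehat{f_i}\|_{q'}\big)_i\big\|_{\ell^r}.\label{eq:HY}
\end{align}
The first says precisely that $r$ may replace $q'$ in Voigtlaender's theorem (Lemma \ref{lem:reduction}). The second is its counterpart with local norms taken on the Fourier side. We always write
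\[
\frac1r=1-\frac\kappa q,\qquad 1\le\kappa<q .
\]
Both inequalities hold for $\kappa=1$, which means $r=q'$. Let $\kappa(p,q)$ and $\kappa_*(q)$ be the suprema of those $\kappa$ for which \eqref{eq:E} and \eqref{eq:HY} hold, respectively.

\begin{defn}
The covering $\cQ$ \textbf{has long progressions} if $\cO$ contains arbitrarily long arithmetic progressions no two terms of which lie in a common cell $Q_i$. The \textbf{volume exponent} of $\cQ$ is
\[
\sigma=\sigma(\cQ):=\inf\Big\{a\in(0,1]\;:\;\sup_B\sum_{i\in I}\Big(\frac{|Q_i\cap B|}{|B|}\Big)^a<\infty\Big\},
\]
where $B$ runs through all convex bodies in $\Omega$.
\end{defn}

Our main result reads as follows, with $1/0=\infty$.

\begin{thm}\label{thm:A}
We have $\kappa_*(q)\le1/\sigma$ for all $q\in(2,\infty)$, and
\[
\lim_{q\to\infty}\kappa_*(q)=\frac1\sigma .
\]
Furthermore, the following are equivalent:
\begin{enumerate}
\item $\cQ$ has no long progressions;
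\item $\sigma<1$;
\item $\kappa_*(q)>1$ for every $q\in(2,\infty)$;
\item $\kappa_*(q)>1$ for some $q\in(2,\infty)$.
\end{enumerate}
\end{thm}

For the embedding problem, we obtain the following.

\begin{thm}\label{thm:B}
Let $2<q<\infty$.
\begin{enumerate}
\item If $\cQ$ has no long progressions and $0<p<q$, then there is $r>q'$ such that
\[
Y\hookrightarrow\ell^r_{u^{(k,p,q)}}(I)\quad\Longrightarrow\quad\cD(\cQ,L^p,Y)\hookrightarrow W^{k,q}(\R^d)
\]
for all $k\in\mathbb N_0$ and all $\cQ$-regular $Y$. For $p\le2$, we have $\liminf_{q\to\infty}\kappa(p,q)\ge1/\sigma$.
\item We always have $\kappa(q,q)\le1/\sigma$. In particular, if $\cQ$ has long progressions, then the exponent $q'$ cannot be improved for $p=q$.
\item If all $T_i$ are diagonal, then $\kappa(q,q)>1$ if and only if $\cQ$ has no long progressions. Moreover, $\kappa(q,q)\to1/\sigma$ as $q\to\infty$.
\item If all $T_i$ are multiples of the identity (as they are for $d=1$), then both assertions in (3) hold for $\kappa(p,q)$, for every $p\in(0,q]$, and the convergence is uniform in $p$.
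\end{enumerate}
\end{thm}

Here is a consequence for Whitney coverings. Following Cohen \cite{Co}, call $E\subset\R^d$ \textbf{porous on lines} if there is $c>0$ such that every line segment, of length $t$ say, contains a point at distance at least $ct$ from $E$.

\begin{cor}\label{cor:C}
Let $\emptyset\ne E\subset\R^d$ be a closed null set, and let $\cQ$ be a Whitney covering of $\R^d\setminus E$.
\begin{enumerate}
\item For $2<q<\infty$, the inequality $\|\sum f_i\|_q\lesssim(\sum\|f_i\|_q^r)^{1/r}$ holds for some $r>q'$ if and only if $E$ is porous on lines.
\item In that case there are $C,c>0$ such that, for every finite $V\subset E$, the equation $v_1+v_2=v_3+v_4$ has at most $C(\#V)^{3-c}$ solutions in $V$.
\item If $d=1$, then $\sigma$ is the Assouad dimension $\dim_AE$. For each $\kappa<1/\dim_AE$ there are $m\in\mathbb N$ and $c>0$ such that the $m$-fold sumset of every finite $V\subset E$ has at least $c(\#V)^\kappa$ elements.
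\end{enumerate}
\end{cor}

\subsection{Comparison with earlier results}

Sharp embeddings with $q>2$ are known for particular coverings with power weights. See Kobayashi and Sugimoto \cite{KS} for modulation spaces and Kato \cite{Ka} for $\alpha$-modulation spaces. For the dyadic covering, the periodic form of \eqref{eq:HY} with $r=2$ is a theorem of Kellogg \cite{Ke}.

For $p=q$, \eqref{eq:E} is a decoupling inequality. Wolff \cite{W} proved one for the cone and large $q$, and Bourgain and Demeter \cite{BD} found the full range for paraboloids and cones. Versions without dependence on the scale appear in \cite{CDW,Loss}. For their particular geometries, these results are more precise than ours. Chang et al.\ \cite{Ch} treated self-similar Cantor sets. They showed that for fixed $q$ the exponent depends on the arithmetic of the digits, and not only on the dimension. Our results show that, for every porous subset of the line, only the dimension survives in the limit $q\to\infty$.

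Power savings for additive energy were proved for regular sets by Dyatlov and Zahl \cite{DZ} and by Cladek and Tao \cite{CT}, and for porous sets by Shmerkin \cite{Sh}. These results concern sets discretized at a scale $\delta$ and save a power of $\delta$. Corollary \ref{cor:C} applies to arbitrary finite subsets and saves a power of the cardinality.

The number $\sigma$ is a uniform and affinely invariant form of the exponent of Besicovitch and Taylor \cite{BT}. Lemma \ref{lem:cover} is modelled on the economic cap covering of B\'ar\'any and Larman \cite{BL}. Attaching a probability measure to an extremizer is in the spirit of the change of density arguments of Banach space theory, cf.\ \cite{Ro}. In decoupling theory, a variational argument is used in \cite{Var}, and families near a hyperplane are treated by induction on the dimension in \cite{Loss}. Our proof uses no earlier decoupling theorem.

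\subsection{Structure of the paper}

Section \ref{sec:geo} shows that if $\sigma<a<1$, then any convex body can be covered by a few cells together with small convex sets whose relative volumes are summable to the power $a$. Section \ref{sec:ext} is the core of the paper. There we prove that for large $q$, the measure attached to an extremizer cannot concentrate on small convex sets. In Section \ref{sec:suff}, these two facts are combined to bound the best constant. Section \ref{sec:nec} contains the necessary conditions, and Section \ref{sec:app} the applications.

\subsection{Notation}

We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and write $m(D)$ for the Fourier multiplier with symbol $m$. As in \cite{V}, $i^*=\{j:Q_i\cap Q_j\neq\emptyset\}$. For subsets of an $n$-dimensional convex set, $|\cdot|$ is $n$-dimensional measure.

We use two standard consequences of John's theorem. If $P\subset B\subset\R^n$ are convex bodies and $P^\circ:=\{y:|y\cdot\zeta|\le1\text{ for }\zeta\in P-P\}$, then
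\begin{equation}\label{eq:john}
|P^\circ|\asymp|P|^{-1}\qquad\text{and}\qquad B-B\subset C_n\frac{|B|}{|P|}(P-P).
\end{equation}

\section{The volume exponent}\label{sec:geo}

Let $S_i$ be the image of the closed unit ball under $T_i$. There are constants $N,C_0,c_0>0$ with the following properties:
\begin{itemize}
\item[(Q1)] $\#i^*\le N$;
\item[(Q2)] $Q_i-Q_i\subset C_0S_i$, and $S_j\subset C_0S_i$ for $j\in i^*$;
\item[(Q3)] if $\xi\in Q_i$, then $\xi+c_0S_i\subset Q_j$ for some $j\in i^*$.
\end{itemize}
The first two are part of the definition of a regular covering. For the third, choose $j\in i^*$ with $|\varphi_j(\xi)|\ge1/N$, and recall that the functions $\varphi_j(T_j\cdot+b_j)$ have uniformly bounded gradients.

Let $B\subset\Omega$ be compact and convex, of dimension $n\ge1$. For each $i$ with $Q_i\cap B\ne\emptyset$, fix $\xi_i\in Q_i\cap B$ and set
\[
v_i=v_i(B):=\frac{|Q_i\cap B|}{|B|},\qquad B_i(\lambda):=B\cap(\xi_i+\lambda S_i),\qquad\gamma_i:=\frac{|B_i(c_0)|}{|B|}.
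\]
Only such indices occur in the next lemma.

\begin{lem}\label{lem:gamma}
Uniformly in $B$, the following hold.
\begin{enumerate}
\item $|B_i(\lambda)|\le(\lambda/c_0)^n\gamma_i|B|$ for $\lambda\ge c_0$, and $v_i\lesssim\gamma_i\asymp\gamma_j$ for $j\in i^*$.
\item $\sum v_i^a\asymp\sum\gamma_i^a\asymp\sum v_i\gamma_i^{a-1}$ for $0<a\le1$.
\item $B-B\subset C\gamma_i^{-1}S_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The contraction with centre $\xi_i$ and ratio $c_0/\lambda$ maps $B_i(\lambda)$ into $B_i(c_0)$. By (Q2), both $Q_i\cap B$ and $B_j(c_0)$ lie in $B_i(\lambda)$ for a fixed $\lambda$. This proves (1). By (Q3), each $i$ has a neighbour $j$ with $\gamma_i\le v_j$, so (2) follows from (1) and (Q1). Finally, (3) is \eqref{eq:john} with $P=B_i(c_0)$.
\end{proof}

\begin{lem}\label{lem:AP}
If $\cQ$ has no long progressions, then $\sigma<1$.
\end{lem}

\begin{proof}
Suppose that every progression of length $L$ in $\cO$ has two terms in a common cell. Let $B\subset\Omega$ be a convex body. All notions involved are affinely invariant, so we may assume that $B$ lies between the balls of radii $1$ and $d$ about $0$.

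Choose $\xi$ and $h$ independently and uniformly in the balls of radii $1/2$ and $1/(2L)$. Almost surely, the points $\xi+lh$ with $0\le l<L$ lie in $\cO\cap B$. Any two of them have a joint density bounded in terms of $L$ and $d$. Hence $1\lesssim\sum v_i^2\le N\max_iv_i$. Thus every convex body $K\subset\Omega$ admits an index $i$ with $v_i(K)\gtrsim1$.

By Lemma \ref{lem:gamma}, this index satisfies $K-K\subset CS_i$. In view of (Q3), there is therefore an integer $M\ge2$ with the following property: if a cube $K\subset\Omega$ is divided into $M^d$ equal cubes, then one of them lies in a single cell.

The grid cubes of side $M^{-m}$ contained in $B$ cover $B$ up to measure $O(M^{-m})$. Subdivide them $m$ more times. Up to measure $O(M^{-m}+(1-M^{-d})^m)$, the body $B$ is then covered by cubes of side $M^{-2m}$, each of which lies in $B$ and in a single cell. If $Q_i$ meets such a cube, then $\gamma_i\gtrsim M^{-2md}$ by Lemma \ref{lem:gamma}(1). Consequently, $\sum_{\gamma_i\le t}v_i\lesssim t^\eps$ for some $\eps>0$, uniformly in $B$. Lemma \ref{lem:gamma}(2) now gives $\sigma\le1-\eps$.
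\end{proof}

\begin{lem}\label{lem:cover}
Let $\sigma<a<1$. There is $C$ such that the following holds for $0<\eps<1/C$. Let $Z\subset\cO$ be finite, with convex hull $B$ of dimension $n\ge1$. Then there are a set $I_0\subset I$ with $\#I_0\le C/\eps$ and a family $\mathcal P$ of compact convex subsets of $B$ such that
\[
\frac{\eps^{2n}}C\le\frac{|P|}{|B|}\le C\eps\quad(P\in\mathcal P),\qquad\sum_{P\in\mathcal P}\Big(\frac{|P|}{|B|}\Big)^a\le C,
\]
and $Z\cap Q_i\subset\bigcup\mathcal P$ for all $i\notin I_0$.
\end{lem}

\begin{proof}
A small translation of $Z$ keeps each point in all cells containing it. By Fubini's theorem, we may thus assume that $B\setminus\cO$ has $n$-dimensional measure zero.

Let $K\subset B$ be compact, convex and $n$-dimensional. Thicken $K$ by a small ball in the normal directions and let the radius tend to zero. Since the cells are open, Fatou's lemma gives $\sum v_i(K)^a\lesssim1$. Since also $\sum v_i(K)\ge1$, we obtain $\max_iv_i(K)\gtrsim1$.

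Given $\zeta\in Z$, apply this to $K=\zeta+\eps^2(B-\zeta)$, and choose $i$ with $v_i(K)\gtrsim1$. Lemma \ref{lem:gamma}, applied to $K$, gives $K-K\subset CS_i$. Hence $\zeta\in B_i(\lambda)$ for a fixed $\lambda\ge c_0$. The number $\gamma_i$, formed with respect to $B$, satisfies $\gamma_i\gtrsim v_i(B)\gtrsim\eps^{2n}$. There are two cases.

If $\gamma_i\le\eps$, we put $B_i(\lambda)$ into $\mathcal P$. Lemma \ref{lem:gamma} yields the asserted bounds for $\mathcal P$.

If $\gamma_i>\eps$, then $K-K=\eps^2(B-B)\subset C\eps S_i\subset c_0S_i$. By (Q3), $K\subset Q_j$ for some $j\in i^*$. Thus every cell containing $\zeta$ is a neighbour of a neighbour of $Q_i$. We put all these indices into $I_0$. Only $O(1/\eps)$ indices satisfy $\gamma_i>\eps$, since $\sum\gamma_i\lesssim1$.
\end{proof}

\section{Extremal systems}\label{sec:ext}

The covering plays no role in this section. Fix $\kappa>1$ and $0<b<1/\kappa$. Constants depend only on $d,\kappa,b$; it is essential that they do \emph{not} depend on $q$. We assume $q$ to be large in terms of $d,\kappa,b$, and set $\eta:=q^{-10}$. Note that $1<r\le2$.

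We work on a torus $\T=\R^d/L\Z^d$ with normalized measure. Let $J$ be finite, and let $K_j\subset\R^d$, $j\in J$, be compact sets with marked points $\xi_j\in K_j$. An \textbf{extremal system} consists of trigonometric polynomials $f_j\ne0$ with spectrum in $K_j$ and a probability measure $\mu$ on $J$ with the following properties: $f:=\sum f_j$ satisfies $\|f\|_q=1$, and
\begin{equation}\label{eq:ext}
\Big\|\sum_jh_j\Big\|_q\le\Big\|\Big(\frac{\|h_j\|_q}{\|f_j\|_q}\Big)_j\Big\|_{L^r(\mu)}
\end{equation}
for all trigonometric polynomials $h_j$ with spectrum in $K_j$.

Let $\Gamma\subset\{1,\dots,d\}$ have $n\ge1$ elements, and write $\xi^\Gamma\in\R^\Gamma$ for the corresponding coordinates of $\xi$. Let $\cA_\Gamma$ be the set of nonconstant real affine functions of $\xi$ which depend only on $\xi^\Gamma$. For $X\in\cA_\Gamma$, put
\[
X_j:=X(\xi_j),\qquad w_j(X):=\max_{K_j}|X-X_j| .
\]
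We also regard $X$ as the function $j\mapsto X_j$ on $J$. We assume that few of the sets $K_j$ are close to any one hyperplane:
\begin{equation}\label{eq:hyp}
\mu\{j:w_j(X)\ge\eta|X_j|\}\le\eta\qquad\text{for all }X\in\cA_\Gamma .
\end{equation}

\begin{prop}\label{prop:frostman}
For every extremal system satisfying \eqref{eq:hyp}, there is $J_0\subset J$ with $\mu(J_0)\ge1/2$ such that $B:=\operatorname{conv}\{\xi_j^\Gamma:j\in J_0\}$ has dimension $n$ and
\[
\mu\{j\in J_0:\xi_j^\Gamma\in P\}\le C\Big(\frac{|P|}{|B|}\Big)^b
\]
for every convex body $P\subset B$ with $|P|\ge q^{-1/5}|B|$.
\end{prop}

For $c\in\mathbb C^J$ let $f[c]:=\sum c_jf_j$. Let $d\nu:=|f|^q\,dx$, and define
\[
\Lambda(h):=\int h\bar f|f|^{q-2}\,dx,\qquad\|h\|_f^2:=\int|h|^2|f|^{q-2}\,dx=\int|h/f|^2\,d\nu .
\]
H\"older's inequality gives $|\Lambda(h)|\le\|h\|_f\le\|h\|_q$. For affine $X$, the operator $e^{iX(D)}$ is a translation multiplied by a unimodular constant.

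\subsection{Consequences of extremality}

The next lemma says that $f[c]$ is close to a multiple of $f$ on the set where $\nu$ lives, and that translations act on the $f_j$ almost like scalars.

\begin{lem}
For $c\in\mathbb C^J$,
\begin{equation}\label{eq:var}
\Lambda(f[c])=\int c\,d\mu,\qquad\Big\|f[c]-f\int c\,d\mu\Big\|_f\le Cq^{-1/2}\|c\|_{L^{3/2}(\mu)} .
\end{equation}
If $X\in\cA_\Gamma$ and $|c|\le1$, then
\begin{align}
\big\|e^{iX(D)}f[c]-f[ce^{iX}]\big\|_q&\le2q^{-5}+\big\|c\min(2,\eta|X|)\big\|_{L^r(\mu)},\label{eq:transl}\\
\big\|e^{-X(D)^2/2}f-f[e^{-X^2/2}]\big\|_q&\le Cq^{-5}.\label{eq:heat}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:ext}, $\|f[1+tc]\|_q\le\|1+tc\|_{L^r(\mu)}$ for real $t$, with equality at $t=0$. Differentiating at $0$, for $c$ and for $ic$, gives the identity in \eqref{eq:var}.

Next, let $c\ge0$ and $\vartheta:=3\kappa/q$, so that $1/r=(1-\vartheta)+2\vartheta/3$. By H\"older's inequality and the inequality of the means,
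\[
\|f[c]\|_f^2\le\|c\|_{L^r(\mu)}^2\le(1-\vartheta)\|c\|_{L^1(\mu)}^2+\vartheta\|c\|_{L^{3/2}(\mu)}^2 .
\]
The square of the left-hand side of the inequality in \eqref{eq:var} equals $\|f[c]\|_f^2-\|c\|_{L^1(\mu)}^2$, so it is at most $\vartheta\|c\|^2_{L^{3/2}(\mu)}$. A general $c$ is split into four nonnegative parts.

Bernstein's inequality $\|(X(D)-X_j)f_j\|_q\le w_j(X)\|f_j\|_q$ implies
\[
\|(e^{iX(D)}-e^{iX_j})f_j\|_q\le\min(2,w_j(X))\|f_j\|_q .
\]
Now \eqref{eq:transl} follows from \eqref{eq:ext} and \eqref{eq:hyp}, since $\eta^{1/r}\le q^{-5}$.

For \eqref{eq:heat}, let $g(t)=e^{-t^2/2}$, and let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. The function $\chi(t)\big(g(X_j+\eta X_jt)-g(X_j)\big)$ has $C^2$ norm $O(\eta)$. It is therefore the Fourier transform of a function of $L^1$ norm $O(\eta)$. If $w_j(X)<\eta|X_j|$, this gives
\[
\|(g(X(D))-g(X_j))f_j\|_q\le C\eta\|f_j\|_q .
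\]
For the other $j$ we use the bound $2\|f_j\|_q$, and conclude as before.
\end{proof}

\subsection{A normalization}

A priori, the points $\xi_j$ could be distributed over very many scales. We now show that extremality rules this out.

\begin{lem}\label{lem:frame}
There are constants $c_1\in(0,1)$, $R\ge1$ and affine coordinates $\zeta$ on $\R^\Gamma$ such that
\[
\mu\{|\zeta|>R\}\le c_1/2\qquad\text{and}\qquad\mu\{|\theta\cdot\zeta-t|\le c_1\}\le1-c_1
\]
for all unit vectors $\theta$ and all $t\in\R$.
\end{lem}

\begin{proof}
Let $\rho(t):=1-e^{-t^2/2}$, so that $\rho(t)\ge\min(1,t^2)/3$. For $y\in\R^\Gamma$, define $\psi(y)\ge0$ by
\[
\psi(y)^2:=\min_{t\in\R}\int\rho(y\cdot\xi_j^\Gamma-t)\,d\mu(j).
\]
This function is continuous, vanishes at $0$, and is nondecreasing along rays. By \eqref{eq:hyp}, hyperplanes have mass at most $\eta$. Hence the limit of $\psi^2$ along each ray is at least $1-\eta$. Put $\omega:=\eps_1q^{-1/2}$, where the constant $\eps_1>0$ is chosen below.

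\emph{Step 1: A reverse H\"older inequality.} Suppose that $\psi(y)=\omega$, and let $X=y\cdot\xi^\Gamma-t$ with a minimizing $t$. Then
\begin{equation}\label{eq:center}
\int\rho(X)\,d\mu=\omega^2,\qquad\int Xe^{-X^2/2}\,d\mu=0 .
\end{equation}
Set $u_s:=e^{isX(D)}f$ and $\Delta_s:=\|f-u_s\|_f$. The map $\Phi(z)=|z|^{q-2}z$ satisfies
\[
|\Phi(z)-\Phi(z')|\le q\,(|z|^{q-2}+|z'|^{q-2})\,|z-z'| .
\]
By translation invariance, it follows that
\[
2-\Re\Lambda(u_s)-\Re\Lambda(u_{-s})=\Re\int(f-u_s)\overline{(\Phi(f)-\Phi(u_s))}\,dx\le q(\Delta_s^2+\Delta_{-s}^2).
\]
Take the expectation over a standard Gaussian variable $s$. Since $\mathbb E\,u_s=e^{-X(D)^2/2}f$, the relations \eqref{eq:heat}, \eqref{eq:var} and \eqref{eq:center} yield
\[
\omega^2\le Cq^{-5}+q\,\mathbb E\,\Delta_s^2 .
\]

We estimate $\Delta_s$. First, $|1-e^{ist}+iste^{-t^2/2}|\le C(1+s^2)\rho(t)$ for all $t$. Thus \eqref{eq:center} gives
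\[
\Big|\int(1-e^{isX})\,d\mu\Big|\le C(1+s^2)\omega^2 .
\]
Second, $\mu\{|X|>1\}\le3\omega^2$, and for large $q$ we have $\omega^{2/r}\le2\omega^2$ and $q^{-5}\le\omega^2$. Thus \eqref{eq:transl} gives $\|u_s-f[e^{isX}]\|_q\le C(1+|s|)\omega^2$. Applying \eqref{eq:var} to $c=1-e^{isX}$, we find
\[
\Delta_s\le C(1+s^2)\big(\omega^2+q^{-1/2}\|\min(1,|X|)\|_{L^{3/2}(\mu)}\big).
\]
Altogether, with $C$ independent of $\eps_1$,
\[
\omega^2\le Cq^{-5}+C\eps_1^2\omega^2+C\|\min(1,|X|)\|^2_{L^{3/2}(\mu)} .
\]
Fix $\eps_1$ with $C\eps_1^2\le1/4$. Then $\|\min(1,|X|)\|_{L^{3/2}(\mu)}\ge c\,\omega$.

\emph{Step 2: Non-concentration.} For the same $X$, we claim that there is a constant $\delta>0$ with
\begin{equation}\label{eq:anti}
\mu\{|X/\omega-t|\le\delta\}\le1-\delta\qquad\text{for all }t\in\R .
\end{equation}
Let $W$ be $X/\omega$ truncated at $\pm1/\omega$. Then $\|W\|_{L^2(\mu)}^2\le3$ and $\|W\|_{L^{3/2}(\mu)}\ge c$. Moreover, $|\omega W-Xe^{-X^2/2}|\le C\rho(X)$, so \eqref{eq:center} gives $|\int W\,d\mu|\le C\omega$.

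If \eqref{eq:anti} fails for some $\delta\le1/2$, then $W$ is within $\delta$ of a number $t'$ outside a set of measure $\delta$. The $L^2$ bound forces $|t'|\le C$. H\"older's inequality then gives $\|W-t'\|_{L^{3/2}(\mu)}\le C\delta^{1/6}$. Hence $|t'|\le C(\delta^{1/6}+\omega)$, and so $\|W\|_{L^{3/2}(\mu)}\le C(\delta^{1/6}+\omega)$. This is impossible for small $\delta$ and large $q$.

\emph{Step 3: The coordinates.} The set $\mathcal K:=\{y:\psi(\omega y)\le\omega\}$ is a closed, star-shaped neighbourhood of $0$ which contains no ray. It is therefore compact. Choose $y_1,\dots,y_n\in\mathcal K$ maximizing $|\det(y_1,\dots,y_n)|$. By Cramer's rule, every element of $\mathcal K$ has coefficients in $[-1,1]$ with respect to this basis.

Choose $t_l$ so that $\zeta^l:=y_l\cdot\xi^\Gamma-t_l$ satisfies $\int\rho(\omega\zeta^l)\,d\mu\le\omega^2$. Then $\mu\{|\zeta^l|>M\}\le3M^{-2}$ for $0<M\le1/\omega$.

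Given a unit vector $\theta$, let $s$ be maximal with $y:=s\sum\theta_ly_l\in\mathcal K$. Then $s\le\sqrt n$ and $\psi(\omega y)=\omega$. Applying \eqref{eq:anti} to $\omega y$ proves the second assertion, with $c_1=\delta/\sqrt d$. The first follows by taking $R$ large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:frostman}}

We first show that small translates of $\nu$ are nearly disjoint. We then observe that the part of $f$ with frequencies in $P$ must be large on about $1/|P|$ of these translates.

Let $\zeta_j$ be the coordinates of $\xi_j^\Gamma$ from Lemma \ref{lem:frame}. Put $J_0:=\{j:|\zeta_j|\le R\}$ and $m_0:=\mu(J_0)\ge1-c_1/2$. Shift the origin so that $\int_{J_0}\zeta\,d\mu=0$. Then $|\zeta|\le2R$ on $J_0$, and the matrix $\Sigma:=\int_{J_0}\zeta\zeta^T\,d\mu$ has all eigenvalues at least $c_1^3/2$. In these coordinates, $B$ has width at least $c_1$ in every direction, and $|B|\asymp1$.

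\emph{Step 1: Separating the translates.} Let $U_y:=e^{iy\cdot\zeta(D)}$. Thus $U_yh(x)=\lambda_yh(x+\tilde y)$ for certain $\tilde y\in\R^d$ and $|\lambda_y|=1$. Put $F_0:=f[1_{J_0}]$ and $F:=f[\zeta1_{J_0}]$, the latter with values in $\mathbb C^n$. We have
\[
\int_{J_0}e^{iy\cdot\zeta}\,d\mu=m_0+O(|y|^2),\qquad\int_{J_0}\zeta e^{iy\cdot\zeta}\,d\mu=i\Sigma y+O(|y|^2).
\]
For $|y|\le q^{-1/4}$, it follows from \eqref{eq:var} and \eqref{eq:transl} that
\begin{equation}\label{eq:profile}
\|U_yF_0/f-m_0\|_{L^2(\nu)}+\|U_yF/f-i\Sigma y\|_{L^2(\nu)}\le Cq^{-1/2}.
\end{equation}

Fix $\theta_0\in(0,1/2]$ with $\kappa(1+8\theta_0)\le1/b$, and define
\[
E_y:=\Big\{x\in\T:\;F_0(x)\ne0,\;\;\Big|m_0\Sigma^{-1}\Im\frac{F(x)}{F_0(x)}-y\Big|\le Mq^{-1/2}\Big\}.
\]
Note that $(F/F_0)(x+\tilde y)=(U_yF/U_yF_0)(x)$. By \eqref{eq:profile} and Chebyshev's inequality, we can fix the constant $M$ so that
\begin{equation}\label{eq:mass}
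\nu(E_y-\tilde y)\ge1-\theta_0\qquad\text{for }|y|\le q^{-1/4}.
\end{equation}
Clearly, $E_y\cap E_{y'}=\emptyset$ if $|y-y'|\ge3Mq^{-1/2}$.

\emph{Step 2: Counting.} Let $P\subset B$ be as in the proposition. Put $G:=\{j\in J_0:\zeta_j\in P\}$ and $m:=\mu(G)$. The claim is obvious if $m\le1/q$, so assume $m>1/q$. By \eqref{eq:ext}, the function $h:=f[1_G]/m$ satisfies
\[
\|h\|_q^q\le H:=m^{-\kappa}\le q^\kappa .
\]
Let $\mathcal N$ be a maximal $3Mq^{-1/2}$-separated subset of $q^{-1/2}P^\circ$. By \eqref{eq:john}, we have $\#\mathcal N\ge c/|P|$, and $|y|\le Cq^{-1/2+1/5}\le q^{-1/4}$ on $\mathcal N$.

Fix $\zeta_*\in P$ and $y\in\mathcal N$. On $G$, we have $|y\cdot(\zeta-\zeta_*)|\le q^{-1/2}$. Hence \eqref{eq:var} and \eqref{eq:transl} give
\[
|\Lambda(U_yh)|\ge\frac1m\int_G\cos\big(y\cdot(\zeta-\zeta_*)\big)\,d\mu-\frac{Cq^{-5}}m\ge1-\frac1q .
\]
Let $H_y:=\int_{E_y}|h|^q\,dx$ and $\theta:=1-\nu(E_y-\tilde y)$. By \eqref{eq:mass}, $\theta\le\theta_0$. Apply H\"older's inequality on $E_y-\tilde y$ and on its complement. Since $t^{1/q'}\le t+1/q$ on $[0,1]$, we get
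\[
1-\frac1q\le H_y^{1/q}\Big(1-\theta+\frac1q\Big)+H^{1/q}\Big(\theta+\frac1q\Big).
\]
For large $q$, we have $H_y^{1/q}\le H^{1/q}\le1+\frac2q\log H\le2$. Therefore
\[
H_y^{1/q}\ge1-\frac{10+4\theta_0\log H}q,\qquad\text{and so}\qquad H_y\ge e^{-20}H^{-8\theta_0}.
\]
The sets $E_y$, $y\in\mathcal N$, are disjoint. Summing over them gives $H\ge c|P|^{-1}H^{-8\theta_0}$. Thus
\[
m^{1/b}\le m^{\kappa(1+8\theta_0)}\le C|P|,
\]
as required.\qed

\section{Sufficient Conditions}\label{sec:suff}

We begin by relating \eqref{eq:E} to the embedding problem. Embeddings are understood as in \cite[Definition 3.3]{V}.

\begin{lem}\label{lem:reduction}
Inequality \eqref{eq:E} holds if and only if the implication in Theorem \ref{thm:B}(1) holds for all $k$ and $Y$. Furthermore, $\kappa(p,q)$ is nonincreasing in $p$, and
\[
\kappa(q,q)\le\kappa_*(q)\le\kappa(2,q).
\]
\end{lem}

\begin{proof}
Assume \eqref{eq:E}. Multiplying by wide bandlimited windows, we extend it to all $f_i\in L^p$ with compact spectrum in $Q_i$. By \cite[Lemma 3.2]{V}, for $|\beta|\le k$,
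\[
\|\partial^\beta\varphi_i(D)f\|_p\lesssim(1+|b_i|^k+\|T_i\|^k)\sum_{j\in i^*}\|\varphi_j(D)f\|_p .
\]
Since $Y$ is $\cQ$-regular and $r<\infty$, the series $\sum_i\varphi_i(D)f$ converges unconditionally in $W^{k,q}$. It defines the required embedding. Conversely, \eqref{eq:E} follows by applying the embedding with $k=0$ and $Y=\ell^r_{u^{(0,p,q)}}$ to $\sum f_i$.

The monotonicity in $p$ follows from the Nikolskii inequality \cite[Corollary 2.14]{V}. The last assertion follows from $\|f_i\|_q\le\|\widehat{f_i}\|_{q'}\le|Q_i|^{1/2-1/q}\|f_i\|_2$.
\end{proof}

We treat \eqref{eq:HY} and the diagonal case of \eqref{eq:E} together. Put $M_n:=(4d)^{d-n}$. A \textbf{box system} is a finite family of closed axis-parallel boxes $K_j$, $j\in J$, together with indices $i(j)\in I$, such that:
\begin{itemize}
\item the concentric dilate $M_0K_j$ lies in $Q_{i(j)}$;
\item either $j\mapsto i(j)$ is injective, or the $K_j$ are distinct points.
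\end{itemize}
Sides of length zero are allowed, and $\xi_j$ denotes the centre of $K_j$. For $a\in[0,\infty)^J$, let
\[
J_i:=\{j:i(j)=i\},\qquad\|a\|_*:=\big\|\big(\|a|_{J_i}\|_{\ell^{q'}}\big)_i\big\|_{\ell^r}.
\]

\begin{thm}\label{thm:box}
Let $1<\kappa<1/\sigma$. For every sufficiently large $q$ there is $A<\infty$ such that
\begin{equation}\label{eq:box}
\Big\|\sum_jh_j\Big\|_{L^q(\T)}\le A\,\big\|(\|h_j\|_{L^q(\T)})_j\big\|_*
\end{equation}
for all tori $\T=\R^d/L\Z^d$, all box systems, and all trigonometric polynomials $h_j$ with spectrum in $K_j$.
\end{thm}

\begin{proof}
Fix $\sigma<a_0<b<1/\kappa$. We say that a box system has \textbf{rank} $n$ if there are a set $\Gamma$ of $n$ coordinates and an affine map $\pi:\R^\Gamma\to\R^d$ such that
\[
\pi(\zeta)^\Gamma=\zeta\qquad\text{and}\qquad\pi(K_j^\Gamma)\subset M_nK_j\quad\text{for all }j.
\]
Every system has rank $d$. Let $A_n$ be the best constant in \eqref{eq:box} for systems of rank $n$. We prove $A_n<\infty$ by induction on $n$.

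For a subsystem $J_i$, \eqref{eq:box} holds with constant $1$. This is trivial if $J_i$ is a singleton, and it is the Hausdorff--Young inequality for a family of points. In rank $0$, all cells $Q_{i(j)}$ have a common point, so $A_0\le N$. Now consider a system of rank $n\ge1$.

\emph{Step 1: Boxes near a hyperplane.} Let $X\in\cA_\Gamma$ and $w_j=w_j(X)$. We claim that the subsystem $\{j:w_j\ge\eta|X_j|\}$ satisfies \eqref{eq:box} with a constant $A'\ge1$ depending only on $d$, $q$ and $A_{n-1}$.

Consider first the indices with $|X_j|\le2w_j$. Let $y_l$ be the coefficients of $X$, and let $\delta_{j,l}$ be the half side lengths of $K_j$. Then $w_j=\sum_{l\in\Gamma}|y_l|\delta_{j,l}$. Divide the indices into at most $d$ classes, according to a coordinate $l$ with $y_l\ne0$ and $d|y_l|\delta_{j,l}\ge w_j$.

For one class, let $\Gamma'=\Gamma\setminus\{l\}$. Let $\tau:\R^{\Gamma'}\to\R^\Gamma$ be the affine map which solves $X=0$ for the $l$-th coordinate. For $\zeta\in K_j^{\Gamma'}$,
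\[
|y_l|\,|\tau(\zeta)_l-\xi_{j,l}|\le|X_j|+w_j\le3d|y_l|\delta_{j,l}.
\]
Hence $\tau(K_j^{\Gamma'})\subset3dK_j^\Gamma$, and so $\pi\tau(K_j^{\Gamma'})\subset(1+3d)M_nK_j\subset M_{n-1}K_j$. Each class thus has rank $n-1$, and the indices with $|X_j|\le2w_j$ satisfy \eqref{eq:box} with constant $dA_{n-1}$.

The remaining indices satisfy $2w_j<|X_j|\le w_j/\eta$. For $m\in\Z$, let $G_m$ consist of those with $2^m\le|X_j|<2^{m+1}$. For each $j\in G_m$, there is $t\in\eta2^m\Z$ with $|t|\le2^{m+1}$ and $|X_j-t|\le w_j$. Apply the previous case to the $O(1/\eta)$ functions $X-t$. This shows that $G_m$ satisfies \eqref{eq:box} with constant $CA_{n-1}/\eta$.

The function $g_m:=\sum_{j\in G_m}h_j$ has spectrum in $\{2^{m-1}\le|X|\le2^{m+2}\}$. The one-dimensional Littlewood--Paley inequality, applied along the lines parallel to $\nabla X$, gives
\[
\Big\|\sum_mg_m\Big\|_q\le C_q\Big(\sum_m\|g_m\|_q^2\Big)^{1/2}\le C_q\Big(\sum_m\|g_m\|_q^r\Big)^{1/r}.
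\]
(On each line, one multiplies by a wide bandlimited window, and then averages over $\T$.) Since $r\ge q'$, we have $\sum_m\|a1_{G_m}\|_*^r\le\|a\|_*^r$ for every $a$. The claim follows.

\emph{Step 2: An extremizer.} Let $A$ be the best constant for our system on a given torus. Suppose that $A>A'/\eta$. The problem is finite-dimensional, so there are $f_j$ with $\|\sum f_j\|_q=1$ such that $a_j:=A\|f_j\|_q$ satisfies $\|a\|_*=1$. Discard the indices with $f_j=0$, and define a probability measure on $J$ by
\[
\mu(\{j\}):=a_j^{q'}\,\|a|_{J_{i(j)}}\|_{\ell^{q'}}^{\,r-q'} .
\]
Since $r\ge q'$, Jensen's inequality on each $J_i$ gives $\|ta\|_*\le\|t\|_{L^r(\mu)}$ for all $t\in[0,\infty)^J$. Hence \eqref{eq:ext} holds, and we have an extremal system.

Suppose that a subsystem $G$ satisfies \eqref{eq:box} with constant $A'$. The identity in \eqref{eq:var}, whose proof uses only \eqref{eq:ext}, gives
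\[
\mu(G)=\Lambda(f[1_G])\le\frac{A'}A\|a1_G\|_*\le\eta\,\mu(G)^{1/r}\le\eta .
\]
By Step 1, \eqref{eq:hyp} holds. Likewise, $\mu(J_i)\le\eta$ for all $i$.

\emph{Step 3: The contradiction.} Take $J_0$ from Proposition \ref{prop:frostman}. The point $\pi(\xi_j^\Gamma)$ lies in $Q_{i(j)}$, and $\pi$ preserves ratios of $n$-dimensional volumes. Apply Lemma \ref{lem:cover}, with exponent $a_0$, to $Z=\{\pi(\xi_j^\Gamma):j\in J_0\}$. If $q$ is large in terms of $\eps$, then Proposition \ref{prop:frostman} applies to $\pi^{-1}(P)$ for every $P\in\mathcal P$. Therefore
\[
\frac12\le\mu(J_0)\le\sum_{i\in I_0}\mu(J_i)+C\sum_{P\in\mathcal P}\Big(\frac{|P|}{|B|}\Big)^b\le\frac{C\eta}\eps+C\eps^{b-a_0}.
\]
The constants do not depend on $q$, $\eps$ or the system. Choosing first $\eps$ small and then $q$ large gives a contradiction. Hence $A_n\le A'/\eta$.
\end{proof}

\begin{cor}\label{cor:suff}
Let $\sigma<1$.
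\begin{enumerate}
\item We have $\liminf_{q\to\infty}\kappa_*(q)\ge1/\sigma$, and $\kappa_*(q)>1$ for all $q\in(2,\infty)$.
\item If all $T_i$ are diagonal, the same holds for $\kappa(q,q)$.
\item We have $\kappa(p,q)>1$ whenever $2<q<\infty$ and $0<p<q$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $1<\kappa<1/\sigma$ and let $q$ be large. For a Schwartz function $g$, the periodization $g^L=\sum_{m\in\Z^d}g(\cdot+Lm)$ has the Fourier coefficients $L^{-d}\widehat g(\xi)$, $\xi\in L^{-1}\Z^d$. As $L\to\infty$,
\[
L^{d/q}\|g^L\|_{L^q(\T)}\to\|g\|_q,\qquad L^{d/q}\big\|(L^{-d}\widehat g(\xi))_\xi\big\|_{\ell^{q'}}\to\|\widehat g\|_{q'} .
\]

To prove \eqref{eq:HY}, split $I$ into $N$ families of pairwise disjoint cells. For each family, apply Theorem \ref{thm:box} to the individual frequencies of the $f_i^L$, and let $L\to\infty$.

If the $T_i$ are diagonal, use a smooth partition of unity adapted to a grid of boxes $\xi+T_i[-\eps,\eps]^d$. For a small fixed $\eps$, it splits $f_i$ into boundedly many pieces of norm $\lesssim\|f_i\|_q$. By (Q3), each piece has spectrum in a box $K$ with $M_0K\subset Q_j$ for some $j\in i^*$. The pieces can be arranged into boundedly many box systems with injective index maps. Periodization now gives \eqref{eq:E} with $p=q$.

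This proves the assertions about the lower limits. The others follow by interpolation. Inequality \eqref{eq:HY} also holds for $(q,r)=(2,2)$ and $(\infty,1)$, which gives (1).

For $p\ge1$, \eqref{eq:E} is equivalent to the boundedness of $(g_i)\mapsto\sum\varphi_i(D)g_i$ from $\ell^r(L^p)$, weighted by $|\det T_i|^{1/p-1/q}$, into $L^q$. Indeed, $\sum f_i=\sum\varphi_i(D)g_i$ for $g_i=\sum_{j\in i^*}f_j$. Hence the triples $(1/p,1/q,1/r)$ for which \eqref{eq:E} holds form a convex set. By \cite{V}, it contains all triples with $2\le p\le q\le\infty$ and $1/q+1/r=1$.

By Lemma \ref{lem:reduction} and (1), this set also contains a triple with $p=2$ and $1/q+1/r<1$. Taking convex combinations proves (3) for $2<p<q$, and monotonicity gives the case $p\le2$. In the diagonal case, there is such a triple with $p=q$, which completes (2).
\end{proof}

\section{Necessary Conditions}\label{sec:nec}

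If $F\ge0$ is supported in a convex body $B\subset\R^d$, then $|\mathcal F^{-1}F|\ge\frac12\int F$ on $(2\pi)^{-1}B^\circ$. By \eqref{eq:john},
\begin{equation}\label{eq:focus}
\|\mathcal F^{-1}F\|_q\gtrsim|B|^{-1/q}\int F .
\end{equation}
Recall that $r'/q=1/\kappa$.

\begin{lem}\label{lem:nec}
Let $2<q<\infty$.
\begin{enumerate}
\item We have $\kappa_*(q)\le1/\sigma$.
\item If $\cQ$ has long progressions, then $\kappa_*(q)=1$.
\item If all $T_i$ are multiples of the identity, then $\kappa(p,q)\le1/\sigma$ for $0<p\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume \eqref{eq:HY}. By density, it applies to $\widehat{f_i}=c_i1_{Q_i\cap B}/|Q_i\cap B|$ with $c_i\ge0$. Then \eqref{eq:focus} gives $\sum c_i\lesssim\|(c_iv_i^{-1/q})_i\|_{\ell^r}$. By duality, $\sum v_i^{1/\kappa}\lesssim1$ uniformly in $B$. Hence $\sigma\le1/\kappa$.

(2) Take a progression of length $L$ with terms in different cells. Let the $\widehat{f_i}$ be translates, to these terms, of a bump function of width $\eps$ and integral $1$. Then $\|\widehat{f_i}\|_{q'}\asymp\eps^{-d/q}$. The sum $\sum f_i$ is a Dirichlet kernel times a window of width $1/\eps$. For small $\eps$, its $L^q$ norm is $\gtrsim L^{1/q'}\eps^{-d/q}$. Thus \eqref{eq:HY} implies $L^{1/q'}\lesssim L^{1/r}$ for all $L$, and so $r\le q'$.

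(3) Assume \eqref{eq:E}. Let $B\subset\Omega$ be a convex body whose John ellipsoid has semi-axes $s_1\ge\dots\ge s_d$. For dyadic $\delta$, let $I_\delta$ be the set of $i$ with $Q_i\cap B\ne\emptyset$ and $\delta\le\|T_i\|<2\delta$. Put
\[
t_\delta:=\prod_{l=1}^d\min(1,\delta/s_l)\le\delta/s_1 .
\]
Then $v_i\lesssim t_\delta$ on $I_\delta$, and all these cells lie in a convex body of volume $\asymp\delta^d/t_\delta$.

By tightness, each of them supports a bump $\widehat{f_i}\ge0$ of width $\asymp\delta$ and integral $1$. It satisfies $|\det T_i|^{1/p-1/q}\|f_i\|_p\asymp\delta^{-d/q}$. Now \eqref{eq:focus} and \eqref{eq:E} give $\#I_\delta\lesssim t_\delta^{-1/\kappa}$. For $a>1/\kappa$, it follows that
\[
\sum_{\delta\le Cs_1}\sum_{i\in I_\delta}v_i^a\lesssim\sum_{\delta\le Cs_1}(\delta/s_1)^{a-1/\kappa}\lesssim1 .
\]
If $I_\delta\neq\emptyset$ for some $\delta>Cs_1$, with $C$ large, then $B$ lies in a single cell by (Q3). In that case it meets at most $N$ cells. Hence $\sigma\le1/\kappa$.
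\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The upper bound in Theorem \ref{thm:A} is Lemma \ref{lem:nec}(1). The matching lower limit is Corollary \ref{cor:suff}(1) if $\sigma<1$, and it is trivial if $\sigma=1$. The implication (1)$\Rightarrow$(2) is Lemma \ref{lem:AP}, (2)$\Rightarrow$(3) is Corollary \ref{cor:suff}(1), (3)$\Rightarrow$(4) is clear, and (4)$\Rightarrow$(1) is Lemma \ref{lem:nec}(2).

In particular, long progressions exist exactly when $\sigma=1$. Parts (1) and (2) of Theorem \ref{thm:B} now follow from Lemma \ref{lem:reduction}, Corollary \ref{cor:suff} and Theorem \ref{thm:A}. Part (3) follows from part (2) and Corollary \ref{cor:suff}(2). Part (4) follows from part (3), since $\kappa(q,q)\le\kappa(p,q)\le1/\sigma$ by Lemmas \ref{lem:reduction} and \ref{lem:nec}(3).
\end{proof}

\section{Applications}\label{sec:app}

\begin{example}[Whitney coverings; proof of Corollary \ref{cor:C}]
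The cells are open cubes whose diameters are comparable to their distances from $E$. Thus Theorem \ref{thm:B}(4) applies.

(1) Let $E$ be porous on lines. The segment spanned by a progression of length $L$ and step $h$ contains a point at distance $\gtrsim L|h|$ from $E$. For large $L$, the two nearest terms lie in a common cell. Conversely, suppose that a segment of length $t$ stays within distance $\eps t$ of $E$. It contains a progression of step $C\eps t$ with about $1/(C\eps)$ terms. After a small generic translation, the terms lie in $\cO$, and no two share a cell. Hence porosity on lines is equivalent to the absence of long progressions.

(2) Let $V\subset E$ be finite and $q=2m$ with $m\ge2$. For small generic $z$, the points of $V+z$ lie in different cells. Place translates $\widehat{f_v}$ of a very narrow bump at these points. Then $\|\sum_vf_v\|_q^q=\mathcal E_m(V)\|f_v\|_q^q$, where $\mathcal E_m(V)$ counts the solutions in $V$ of
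\[
v_1+\dots+v_m=v_{m+1}+\dots+v_{2m}.
\]
Thus \eqref{eq:E} with $p=q$ gives $\mathcal E_m(V)\lesssim(\#V)^{2m-\kappa}$. Take $m=2$.

(3) Let $B$ be an interval and $s>\dim_AE$. A Whitney interval of length $\asymp t|B|$, $t\le1$, which meets $B$ lies within distance $Ct|B|$ of $E$. There are therefore $\lesssim t^{-s}$ such intervals. Only boundedly many longer ones meet $B$. Hence $\sigma\le\dim_AE$.

Conversely, let $\sigma<a<1$, and take a $t|B|$-separated subset of $E\cap B$. As in the proof of Lemma \ref{lem:cover}, a fixed fraction of the interval of length $t|B|$ about each of its points lies in one cell. This cell has length $\lesssim t|B|$, so it serves boundedly many points. Since $\sum v_i(2B)^a\lesssim1$, the subset has $\lesssim t^{-a}$ points. Thus $\sigma=\dim_AE$.

Finally, by the Cauchy--Schwarz inequality, the $m$-fold sumset of $V$ has at least $(\#V)^{2m}/\mathcal E_m(V)$ elements. It remains to use the bound from (2) for large $m$.

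The threshold $1/\dim_AE$ cannot be raised in general. The left endpoints of the $l$-th generation of the middle third Cantor set form a set with $2^l$ elements, and its $m$-fold sumset has at most $m3^l$ elements.
\end{example}

\begin{example}[convex domains]
Let $\cO=\Omega$ be an open convex set containing no line. Let $\cQ$ be the covering by parallelepipeds comparable to the Macbeath regions $M_\Omega(\xi)=\Omega\cap(2\xi-\Omega)$. It is constructed in \cite[Section 2]{BP}, where it is used to define Besov spaces on $\Omega$.

Let $B\subset\Omega$ be a convex body and $\xi\in Q_i\cap B$. Since $M_B(\xi)\subset B\cap M_\Omega(\xi)$, Lemma \ref{lem:gamma} gives $\gamma_i\gtrsim|M_B(\xi)|/|B|$, and then
\[
\sum_iv_i^a\lesssim\frac1{|B|}\int_B\Big(\frac{|M_B(\xi)|}{|B|}\Big)^{a-1}d\xi .
\]
By \cite{BL}, the set of $\xi\in B$ with $|M_B(\xi)|\le t|B|$ has measure at most $C_dt^{2/(d+1)}|B|$. Hence
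\[
\sigma\le\frac{d-1}{d+1}
\]
for every such $\Omega$, without any assumption on its boundary. Equality holds for a ball, where $|M_\Omega(\xi)|\asymp\operatorname{dist}(\xi,\partial\Omega)^{(d+1)/2}$.
\end{example}

\begin{example}[the coverings of \cite{V}]
The $\alpha$-modulation coverings with $\alpha<1$ have long progressions, because the cells near a large frequency $\xi$ have diameter $\asymp|\xi|^\alpha\ll|\xi|$. For them, $q'$ cannot be replaced by a larger exponent for any $p\le q$. The coverings for shearlet smoothness spaces and shearlet coorbit spaces have long progressions on vertical lines. For them, $q'$ is optimal for $p=q$.

In contrast, the dyadic coverings and the covering induced by the diagonal group have no long progressions. This agrees with the improvement which Littlewood--Paley theory provides in these cases.
\end{example}

\begin{rem}[Concluding remarks]
Three questions are left open. First, we do not know whether Theorem \ref{thm:B}(3) holds for all coverings. Axis-parallel boxes are needed only in Step 1 of the proof of Theorem \ref{thm:box}: cells which cross a hyperplane in many different directions have no common projection onto it. Second, for $p<q$ we have proved the necessity of our conditions only when the $T_i$ are multiples of the identity. Third, we do not determine the exact exponent for fixed $q$, or characterize the embedding for each individual $Y$. The examples in \cite{Ch} indicate that this requires arithmetic information which volumes alone do not contain.
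\end{rem}

\end{document}
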